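\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\cal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eop}{\hfill\rule{2mm}{3mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Integration by parts on path space\\ by deleting a time interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold and let $\{\xi_t: 0\le t\le T\}$ be
the flow of diffeomorphisms of $M$ generated by
\begin{equation}\label{sde}
dx_t=X(x_t)\circ dB_t+A(x_t)dt.
\end{equation}
Here $B$ is a Brownian motion on $\R^d$ relative to a filtration $\{\F_t\}$
satisfying the usual conditions. The coefficients are smooth, and the generator
has the form $\frac12\Delta_M+Z$, which means that $X(y)X(y)^*$ is the identity
of $T_yM$ for each $y$. Fix $x_0\in M$ and write $x$ for the path
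$t\mapsto x_t=\xi_t(x_0)$. It is a random point of the space $C_{x_0}(M)$ of
continuous paths on $[0,T]$ starting at $x_0$. The main result of Elworthy and
Li \cite{EL96} is the formula
\begin{equation}\label{ibp}
\E\, dF\big(T\xi_\cdot(h_\cdot)\big)
=\E\, F(x)\int_0^T\big\langle T\xi_s(\dot h_s),X(x_s)dB_s\big\rangle
\end{equation}
for adapted $h$ in $L^{1+\epsilon}\big(\Omega;L_0^{2,1}([0,T];T_{x_0}M)\big)$,
where $L_0^{2,1}$ is the Cameron--Martin space. They prove it for smooth
cylindrical $F$ (their Theorem 2.3), then for all $C^1$ functions with bounded
derivative (Proposition 3.2), and extend it to free paths (Theorem 4.1). It
contains the derivative formula of \cite{EL94}, which goes back to Bismut
\cite{Bismut84}, and conditioning turns it into Driver's formula
\cite{Driver92}.

\bigskip

We give a direct proof of all three statements. Let $m_t$ be the stochastic
integral in (\ref{ibp}) taken up to time $t$, and cut $[0,T]$ into short
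intervals $I$. Let $x^I$ be the path obtained by switching equation (\ref{sde})
off during $I$. This path does not involve the noise in $I$, so $F(x^I)$ is
orthogonal to the increment $\Delta_Im$, and
$$\E\, F(x)m_T=\E\sum_I\big(F(x)-F(x^I)\big)\Delta_Im .$$
To first order the sum is $dF$ applied to $\sum_I(x-x^I)\Delta_Im$. This last
expression is a Riemann sum for the bracket of $x$ with $m$, carried forward by
the derivative flow, and its limit is $T\xi_\cdot(h_\cdot)$. The details are in
\S2, and the free path space is treated in \S3.

\bigskip

The established proofs follow three routes. The first applies It\^o's formula
to a solution of the backward Kolmogorov equation and then works through the
times on which a cylindrical $F$ depends. This is done by induction in
\cite[\S2]{EL96}, and it can be shortened by phrasing it as a martingale
representation, cf.\ \cite{Davis80}, \cite{HN}. It needs the backward equation
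and the regularity of its solutions, and it reaches general $F$ only by a
further approximation. The second, \cite[\S3]{EL96} and \cite{ELL96}, builds a
family of perturbed processes, finds the equation they satisfy, applies the
Girsanov--Maruyama theorem, differentiates the densities under the expectation,
and then removes a truncation of $h$. The third starts from integration by parts
on Wiener space, cf.\ \cite{Bismut81}, together with the differentiability of
$x$ with respect to $B$. A variant starts from the Clark--Haussmann formula
\cite{Clark70}, \cite{Haussmann79}, which is essentially (\ref{ibp}) in dual
form.

The proof below uses none of these tools. Apart from the basic properties of the
flow, which is already needed to state (\ref{ibp}), it uses the description of a
bracket as a limit of sums and the standard moment inequalities for martingales.
Only first derivatives occur. A single passage to the limit handles every
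admissible $h$ and every bounded admissible $F$, cylindrical or not.

\bigskip

The device has well known ancestors. Subtracting the value of a function with
one independent variable left out is the opening move of Stein's method
\cite{Stein72}; see \cite{Chatterjee08} for general functions of independent
variables. Testing a functional against short increments of $B$ is classical in
martingale representation, and Clark's work \cite{Clark70} on Fr\'echet
differentiable functionals of Brownian motion is the closest in spirit. Geiss
and Ylinen \cite{GY} measure the smoothness of Wiener functionals by resampling
$B$ on an interval, while Bouleau and Denis \cite{BD} compute Malliavin
derivatives by inserting a jump. Partitions and the composition of flows also
appear in \cite[Lemma 2.1]{EL96}, where they serve to extend the formula of
\cite{EL94}. The contribution here is the observation that deleting an interval
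from the flow gives (\ref{ibp}) outright, with no earlier integration by parts
formula as input.

\section{The integration by parts formula from deleted intervals}

{\bf A.} We begin with notation and the textbook facts to be used. Embed $M$
smoothly in some $\R^N$, and extend $X$ and $A$ to smooth coefficients with
compact support. The Euclidean and Riemannian norms on $TM$ are equivalent.
Write $\|\cdot\|$ for the supremum norm of a path and $\|\cdot\|_q$ for the norm
of $L^q(\Omega)$.

\medskip

(a) {\it Flows} \cite[Chapter II]{Kunita84}. The extended equation has a flow
of diffeomorphisms $\xi^s_t$, $0\le s\le t\le T$, of $\R^N$ which preserves $M$,
with $\xi^0_t=\xi_t$ and $\xi^s_t\circ\xi_s=\xi_t$. Almost surely $\xi^s_t(y)$
and its spatial derivative $D\xi^s_t(y)$ are continuous in $(s,t,y)$. The family
$\{\xi^t_r:r\ge t\}$ is independent of $\F_t$. For $2\le q<\infty$,
\begin{equation}\label{moments}
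\begin{split}
\Big\|\sup_{s\le r\le t}|x_r-x_s|\Big\|_q&\le c_q\sqrt{t-s},\\
\Big\|\sup_{t\le r\le T}|\xi^t_r(y)-\xi^t_r(z)|\Big\|_q&\le c_q|y-z|,
\end{split}
\end{equation}
with $c_q$ independent of $s,t,x_0,y,z$. Put $J_t=D\xi_t(x_0)$. This invertible
matrix restricts to $T\xi_t$ on $T_{x_0}M$, and $D\xi^s_t(x_s)=J_tJ_s^{-1}$ by
the chain rule. By (\ref{moments}) and Fatou's lemma, $\|J\|$ has moments of all
orders, bounded uniformly in $x_0$.

\medskip

From now on $I=[s,t]$ ranges over the $n$ intervals $[(j-1)T/n,\,jT/n]$,
$1\le j\le n$, and $\Delta_IY=Y_t-Y_s$ for any process $Y$.

\medskip

(b) {\it Brackets} \cite[\S II.6]{Protter}. If $Y,Y'$ are continuous
semimartingales and $H$ is continuous and adapted, then as $n\to\infty$
$$\sum_{I\subset[0,r]}H_s\,\Delta_IY\,\Delta_IY'\longrightarrow
\int_0^rH\,d[Y,Y']$$
uniformly in $r\in[0,T]$, in probability.

\medskip

(c) {\it Martingale inequalities} \cite{Protter}, \cite{Burkholder66}. Let
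$1<p<\infty$, and let $m$ be a continuous local martingale with $m_0=0$ and
$[m]_T^{1/2}\in L^p$. Then $m$ is a martingale and, with constants depending
only on $p$,
$$\Big\|\Big(\sum_I|\Delta_Im|^2\Big)^{1/2}\Big\|_p\le C_p\|m_T\|_p
\le C_p'\big\|[m]_T^{1/2}\big\|_p .$$

\bigskip

{\bf B.} Let $h$ be an adapted process with almost all its paths in
$L_0^{2,1}([0,T];T_{x_0}M)$, such that
\begin{equation}\label{hyp}
\E\Big(\int_0^T|\dot h_s|^2ds\Big)^{\frac{1+\epsilon}2}<\infty
\qquad\hbox{for some }\epsilon>0 .
\end{equation}
Set
$$V_t=J_th_t,\qquad m_t=\int_0^t\big\langle J_s\dot h_s,X(x_s)dB_s\big\rangle ,$$
and fix $p$ with $1<p<1+\epsilon$. Both $\|V\|$ and $[m]_T^{1/2}$ are at most a
constant times $\|J\|\,(\int_0^T|\dot h_s|^2ds)^{1/2}$, so they lie in $L^p$ by
H\"older's inequality. Thus (c) applies to $m$. The martingale part of $dx_t$ is
$X(x_t)dB_t$, and so
\begin{equation}\label{bracket}
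d[x,m]_t=X(x_t)X(x_t)^*J_t\dot h_t\,dt=J_t\dot h_t\,dt .
\end{equation}

For $I=[s,t]$ define the path $x^I\in C_{x_0}(M)$ by
$$x^I_r=\begin{cases}
x_r,& r\le s,\\
x_s,& s\le r\le t,\\
\xi^t_r(x_s),& r\ge t.
\end{cases}$$

\begin{lemma}\label{lemma}
{\rm (i)} The random variables $S_n=\sum_I\|x-x^I\|\,|\Delta_Im|$, $n\ge1$, are
uniformly integrable.

{\rm (ii)} As $n\to\infty$, $\max_I\|x-x^I\|\to0$ almost surely, and
$$\Big\|\sum_I(x-x^I)\,\Delta_Im-V\Big\|\longrightarrow0
\quad\hbox{in probability.}$$
\end{lemma}

\noindent{\bf Proof.}
The difference $x_r-x^I_r$ is zero for $r\le s$, is $x_r-x_s$ for $r\in I$, and
is $\xi^t_r(x_t)-\xi^t_r(x_s)$ for $r\ge t$.

(i) Since $x_s$ and $x_t$ are independent of the flow after time $t$, the
estimates (\ref{moments}) bound the $L^q$ norm of $\|x-x^I\|$ by
$(c_q+c_q^2)\sqrt{T/n}$. In the inequality
$$S_n\le\Big(\sum_I\|x-x^I\|^2\Big)^{1/2}\Big(\sum_I|\Delta_Im|^2\Big)^{1/2}$$
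the first factor is therefore bounded in every $L^q$, by the triangle inequality
in $L^{q/2}$. The second is bounded in $L^p$ by (c). Hence $\{S_n\}$ is bounded
in $L^{p'}$ for $1<p'<p$.

(ii) The first assertion follows from the uniform continuity of $x$, and of the
flow on $M$. For $r\ge t$ we have
$$x_r-x^I_r=\Big(\int_0^1D\xi^t_r(x_s+u\,\Delta_Ix)\,du\Big)\Delta_Ix .$$
The derivative of the flow is uniformly continuous on compact sets in its three
variables. So the matrix in parentheses is within $\eta_n$ of
$D\xi^s_r(x_s)=J_rJ_s^{-1}$, where $\eta_n$ does not depend on $I$ or $r$ and
tends to zero almost surely. Also $|\Delta_Ix|\le\|x-x^I\|$, and a given $r$ is
interior to at most one $I$. Thus for all $r\in[0,T]$,
\begin{multline*}
\Big|\sum_I(x_r-x^I_r)\Delta_Im
-J_r\sum_{I\subset[0,r]}J_s^{-1}\Delta_Ix\,\Delta_Im\Big|\\
\le\eta_nS_n+2\|x\|\max_I|\Delta_Im| .
\end{multline*}
The right hand side tends to zero in probability, by (i) and the continuity of
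$m$. By (b) and (\ref{bracket}), the second sum on the left converges uniformly
in probability to $\int_0^rJ_s^{-1}d[x,m]_s=h_r$. \eop

\bigskip

{\bf C.} As in \cite{EL96}, $BC^1(C_{x_0}(M))$ denotes the class of $C^1$
functions $F$ on the Banach manifold $C_{x_0}(M)$ for which $|dF(v)|\le c\|v\|$
for some constant $c$ and all tangent vectors $v$. It contains the smooth
cylindrical functions.

Let $\pi$ be a smooth retraction of a neighbourhood of $M$ in $\R^N$ onto $M$.
Then $\gamma\mapsto F(\pi\circ\gamma)$ extends $F$ to a $C^1$ function, with
bounded derivative, on the paths from $x_0$ which stay close enough to $M$. We
keep the notation $F$, $dF$ for the extension. By the mean value inequality
there are $\rho,L>0$ such that, for $\gamma,\gamma'\in C_{x_0}(M)$,
\begin{equation}\label{lip}
|F(\gamma)-F(\gamma')|\le L\|\gamma-\gamma'\|
\qquad\hbox{whenever }\|\gamma-\gamma'\|\le\rho .
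\end{equation}
If $F$ is bounded, this holds for all pairs $\gamma,\gamma'$ after increasing
$L$.

\begin{theorem}\label{main}
Let $F\in BC^1(C_{x_0}(M))$. Let $h$ be adapted, with almost all its paths in
$L_0^{2,1}([0,T];T_{x_0}M)$, and suppose that {\rm(\ref{hyp})} holds. Then both
sides of {\rm(\ref{ibp})} are finite and they are equal:
$$\E\,dF(V)=\E\,F(x)m_T .$$
\end{theorem}

\noindent{\bf Proof.}
Suppose first that $F$ is bounded. For $I=[s,t]$ let ${\cal G}$ be the
$\sigma$-algebra generated by $\{\xi^t_r:r\ge t\}$. The path $x^I$ is
$\F_s\vee{\cal G}$-measurable. Since ${\cal G}$ is independent of $\F_t$,
$$\E\{\Delta_Im\,|\,\F_s\vee{\cal G}\}=\E\{\Delta_Im\,|\,\F_s\}=0 .$$
So $\E\,F(x^I)\Delta_Im=0$, and for every $n$
\begin{equation}\label{exact}
\E\,F(x)m_T=\E\,Q_n,\qquad\hbox{where }\
Q_n=\sum_I\big(F(x)-F(x^I)\big)\Delta_Im .
\end{equation}
As $F$ is differentiable at $x$ and $\max_I\|x-x^I\|\to0$, there are
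$\theta_n\to0$, almost surely, such that
$|F(x)-F(x^I)-dF_x(x-x^I)|\le\theta_n\|x-x^I\|$ for all $I$. Therefore
$$\Big|Q_n-dF_x\Big(\sum_I(x-x^I)\Delta_Im\Big)\Big|\le\theta_nS_n ,$$
and Lemma \ref{lemma} shows that $Q_n\to dF(V)$ in probability. Moreover
$|Q_n|\le LS_n$, so the $Q_n$ are uniformly integrable. Letting $n\to\infty$ in
(\ref{exact}) proves the theorem for bounded $F$.

\medskip

The definition of $BC^1$ also admits unbounded functions, such as the winding
angle of a path on the circle. For these, apply the bounded case to
$k\sin(F/k)$ and let $k\to\infty$. Dominated convergence applies once we know
that $F(x)$ has all moments. Let $K$ be the H\"older constant of $x$ for the
exponent $1/3$. It has all moments, by (\ref{moments}) and Kolmogorov's
criterion. Put $l=1+\lfloor T(K/\rho)^3\rfloor$. Stopping $x$ at the times
$jT/l$, $0\le j\le l$, gives a chain of paths from the constant path $\bar x_0$
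to $x$, each within $\rho$ of the next. By (\ref{lip}),
\begin{equation}\label{growth}
|F(x)|\le|F(\bar x_0)|+L\rho\,l ,
\end{equation}
which is the bound required. \eop

\bigskip

\noindent{\bf Remarks.}
(i) The identity $XX^*={\rm id}$ and the particular form of $m$ served only to
evaluate the bracket (\ref{bracket}). For arbitrary smooth $X$, and any
continuous martingale $m$ with $m_0=0$ and $m_T\in L^p$ for some $p>1$, the same
proof gives
$$\E\,F(x)m_T=\E\,dF\Big(J_\cdot\int_0^\cdot J_s^{-1}d[x,m]_s\Big).$$
The choice $m=\int_0^\cdot\langle\dot k_s,dB_s\rangle$ yields formula (4) of
\cite{ELL96} for degenerate diffusions.

(ii) In \cite{EL96} the formulae of Driver type are deduced from (\ref{ibp}) by
conditioning on the path $x$, using the results of \cite{ELL97}. That deduction
does not depend on how (\ref{ibp}) was obtained, and we do not repeat it. The
equivalence of laws in \cite[Proposition 3.2]{EL96}, from which (\ref{ibp}) is
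derived there, is a separate assertion which we neither need nor prove.

\section{The formula on the free path space}

When $h_0\ne0$ the extra term comes from the divergence theorem on $M$, applied
for each fixed $\omega$. Let $PM$ be the space of all continuous paths
$[0,T]\to M$, and define $BC^1(PM)$ as before. Write $C^1(TM)$ for the $C^1$
vector fields on $M$ and $dy$ for the Riemannian measure. Stochastic integrals
depending on $y$ are taken in jointly measurable versions.

\begin{theorem}
Let $F\in BC^1(PM)$. Let $h$ be a c\`adl\`ag adapted process with values in
$C^1(TM)$, such that $h_\cdot(y)$ has paths in $L^{2,1}([0,T];T_yM)$ for each
$y$. Suppose that $|h_0|+(\int_0^T|\dot h_s|^2ds)^{1/2}$ belongs to
$L^{1+\epsilon}(\Omega\times M)$ for some $\epsilon>0$, and put
$$m_T(y)=\int_0^T\big\langle T_y\xi_s(\dot h_s(y)),X(\xi_s(y))dB_s\big\rangle .$$
Then
\begin{equation}\label{free}
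\E\int_MdF\big(T_y\xi_\cdot(h_\cdot(y))\big)\,dy
=\E\int_MF(\xi_\cdot(y))\big\{m_T(y)-{\rm div}\,h_0(y)\big\}\,dy .
\end{equation}
\end{theorem}

\noindent{\bf Proof.}
For almost every $y$ the process $h_\cdot(y)-h_0(y)$ satisfies (\ref{hyp}), so
Theorem \ref{main} with $x_0=y$ gives
\begin{equation}\label{based}
\E\,dF\big(T_y\xi_\cdot(h_\cdot(y)-h_0(y))\big)=\E\,F(\xi_\cdot(y))\,m_T(y).
\end{equation}
By (a) and (\ref{growth}), all moments of $\|T_y\xi_\cdot\|$ and of
$F(\xi_\cdot(y))$ are bounded uniformly in $y$. H\"older's inequality and (c)
then show that both integrands in (\ref{based}) lie in $L^1(\Omega\times M)$,
as does $dF(T_y\xi_\cdot(h_0(y)))$.

Almost surely $y\mapsto F(\xi_\cdot(y))$ is a $C^1$ function on $M$, with
differential $v\mapsto dF(T_y\xi_\cdot(v))$. By the divergence theorem,
$$\int_MdF\big(T_y\xi_\cdot(h_0(y))\big)\,dy
=-\int_MF(\xi_\cdot(y))\,{\rm div}\,h_0(y)\,dy .$$
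The left hand side is an integrable random variable, hence so is the right.
Take expectations and add the integral of (\ref{based}) over $M$ to obtain
(\ref{free}). \eop

\begin{thebibliography}{ELJL97}

\bibitem[Bis81]{Bismut81}
J.-M. Bismut. Martingales, the Malliavin calculus and H\"ormander's theorem. In
{\em Stochastic Integrals}, Lecture Notes in Math. 851, pages 85--109.
Springer, 1981.

\bibitem[Bis84]{Bismut84}
J.-M. Bismut. {\em Large Deviations and the Malliavin Calculus}. Birkh\"auser,
1984.

\bibitem[BD12]{BD}
N. Bouleau and L. Denis. Chaotic extensions and the lent particle method for
Brownian motion. arXiv:1201.3322.

\bibitem[Bur66]{Burkholder66}
D. L. Burkholder. Martingale transforms. {\em Ann. Math. Statist.},
37:1494--1504, 1966.

\bibitem[Cha08]{Chatterjee08}
S. Chatterjee. A new method of normal approximation. {\em Ann. Probab.},
36:1584--1610, 2008.

\bibitem[Cla70]{Clark70}
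J. M. C. Clark. The representation of functionals of Brownian motion by
stochastic integrals. {\em Ann. Math. Statist.}, 41:1282--1295, 1970.
Correction, 42:1778, 1971.

\bibitem[Dav80]{Davis80}
M. H. A. Davis. Functionals of diffusion processes as stochastic integrals.
{\em Math. Proc. Cambridge Philos. Soc.}, 87:157--166, 1980.

\bibitem[Dri92]{Driver92}
B. K. Driver. A Cameron--Martin type quasi-invariance theorem for Brownian
motion on a compact Riemannian manifold. {\em J. Funct. Anal.}, 110:272--376,
1992.

\bibitem[ELJL96]{ELL96}
K. D. Elworthy, Y. Le Jan, and X.-M. Li. Integration by parts formulae for
degenerate diffusion measures on path spaces and diffeomorphism groups.
{\em C. R. Acad. Sci. Paris S\'er. I}, 323, 1996. arXiv:1911.09739.

\bibitem[ELJL97]{ELL97}
K. D. Elworthy, Y. Le Jan, and X.-M. Li. Concerning the geometry of stochastic
differential equations and stochastic flows. In {\em New Trends in Stochastic
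Analysis}. World Scientific, 1997.

\bibitem[EL94]{EL94}
K. D. Elworthy and X.-M. Li. Formulae for the derivatives of heat semigroups.
{\em J. Funct. Anal.}, 125:252--286, 1994.

\bibitem[EL96]{EL96}
K. D. Elworthy and X.-M. Li. A class of integration by parts formulae in
stochastic analysis I. In {\em It\^o's Stochastic Calculus and Probability
Theory}. Springer, 1996. arXiv:1911.09733.

\bibitem[GY14]{GY}
S. Geiss and J. Ylinen. Decoupling on the Wiener space, related Besov spaces,
and applications to BSDEs. arXiv:1409.5322.

\bibitem[HN16]{HN}
R. Haslhofer and A. Naber. Ricci curvature and Bochner formulas for
martingales. arXiv:1608.04371.

\bibitem[Hau79]{Haussmann79}
U. G. Haussmann. On the integral representation of functionals of It\^o
processes. {\em Stochastics}, 3:17--27, 1979.

\bibitem[Kun84]{Kunita84}
H. Kunita. Stochastic differential equations and stochastic flows of
diffeomorphisms. In {\em \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour
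XII}, Lecture Notes in Math. 1097, pages 143--303. Springer, 1984.

\bibitem[Pro04]{Protter}
P. E. Protter. {\em Stochastic Integration and Differential Equations}, second
edition. Springer, 2004.

\bibitem[Ste72]{Stein72}
C. Stein. A bound for the error in the normal approximation to the distribution
of a sum of dependent random variables. In {\em Proc. Sixth Berkeley Symp.
Math. Statist. Probab.}, volume II, pages 583--602, 1972.

\end{thebibliography}

\end{document}
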